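\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Vol}{\operatorname{Vol}_{\Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\setlist[enumerate]{itemsep=1pt,topsep=2pt}
\setlist[itemize]{itemsep=1pt,topsep=2pt}

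\begin{document}
\title[A short proof of arithmetic universality]{A Short Proof of Arithmetic Universality\\ in Disjunctions of Three Staircase Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20, 90C10, 20K01, 94B65}
\keywords{Staircase simplex, Cayley polytope, Hilbert basis, finite abelian group, repeat-accumulate code}

\begin{abstract}
Qu and Lee proved that every nontrivial finite abelian group $G$ is the residue group of a simplex facet of the disjunctive hull of three staircase simplices in dimension $O(\log|G|)$, with all nonzero box points in the Hilbert basis and of degree linear in the dimension, and that this order of dimension is optimal. We give a shorter, self-contained proof of the full theorem. The three simplices are written down by a formula, and one multiplicity of a box point equals the Hamming weight of its residue. Two rounds of partial sums in random order replace the recursive expander code of the original proof. As a by-product, the bound on the dimension drops from $2^{59}\log_2|G|$ to $2^{20}\log_2|G|$.
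\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\par\medskip\noindent\emph{Disjunctions and their residue groups.}
An ordering $\gamma$ of $d$ coordinates, called a \emph{growth order}, defines a \emph{staircase simplex} in $\R^d$: the convex hull of the indicator vectors of the $d+1$ prefixes of $\gamma$. Three such simplices, placed over the corners of a unit triangle, span their \emph{disjunctive hull} or Cayley polytope $\mathcal D$. Each of the three is unimodular, but a simplex face $F$ of $\mathcal D$ need not be. Its failure to be so is measured by a finite abelian \emph{residue group} $G_F$, whose elements $g$ are represented by the lattice points $H_g$ of a half-open parallelepiped, the \emph{box points} of $F$. Qu and Lee~\cite{QL} showed that this group can be prescribed at will, in logarithmic dimension, and in such a way that no box point is a sum of two nonzero lattice points of the cone over $\mathcal D$. We give a simpler proof of their theorem.

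\par\medskip\noindent\emph{An example.}
Over $\T:=\R/\Z$, the equations $\theta_1+\theta_1=\theta_2$ and $\theta_2+\theta_2=\theta_1$ have solution group $\Z/3\Z$. Our construction turns them into the following growth orders on thirteen coordinates:
\begin{align*}
 \gamma_0&=P_2\,(Q_1P_0)\,(Q'_1L_1E_1P'_1)\,(Q_2P_1)\,(Q'_2L_2E_2P'_2),\\
 \gamma_1&=P'_2\,(Q'_1L_1P_0)\,(Q_1E_1P_1)\,(Q'_2L_2P'_1)\,(Q_2E_2P_2),\\
 \gamma_2&=P_0\,(Q_1L_1E_2P_1)\,(Q'_1P'_1)\,(Q_2L_2E_1P_2)\,(Q'_2P'_2).
\end{align*}
The fifteen prefixes that end in a letter $P$ or $P'$ are the vertices of a simplex facet with residue group $\Z/3\Z$. The box point of a solution $\theta$ has coefficients $0,\{-\theta_1\},\{\theta_1\},\{-\theta_2\},\{\theta_2\}$ on the five prefixes of $\gamma_0$, where $\{\cdot\}$ is the representative in $[0,1)$. These coefficients add up to the number of nonzero entries of $\theta$. That number is two for both nonzero solutions, so neither box point is a sum of two nonzero box points.

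\par\medskip\noindent\emph{Main result.}
Theorem~\ref{thm-main} is the arithmetic universality theorem \cite[Theorem~5.7]{QL} in its entirety. A nontrivial finite abelian group $G$ is realized on a simplex facet with a primitive $0/1$ exposing form, in dimension $d\le C\log_2|G|$. Each nonzero box point $H_g$ is in the Hilbert basis of the whole cone and has degree between $ad$ and $d$, and $kH_g$ is a sum of lifted vertices precisely when $kg=0$. In the other direction, any realization of $G$ on a simplex face needs $d\ge1+3\log_3|G|$ and $d\ge3\mu(G)+1$, where $\mu(G)$ is the least size of a generating set. We obtain $C=2^{20}$ and $a=2^{-25}$; the values in \cite[Remark~5.8]{QL} are $2^{59}$ and $2^{-76}$.

\par\medskip\noindent\emph{Technique.}
We keep the plan of~\cite{QL}: present $G$ by additions, make the supports of nonzero solutions large and pairwise intersecting, and transfer the presentation to a facet. The two main steps are carried out differently.

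\emph{(i) The facet.} In~\cite{QL}, each unknown becomes a colored six-cycle. The cycles are joined by bridges, a leaf and completion edges, extra rows cancel the completion edges, a general ordering lemma supplies the growth orders, and a carry analysis gives indecomposability. Here the growth orders are the three words~\eqref{eq-orders}, and the residue group is read off from seven kinds of rows. The single identity $\lambda_0(H_\theta)=\wt\theta$ then yields both indecomposability and the lower bound on degrees.

\emph{(ii) The code.} In~\cite{QL}, large supports come from a recursive encoder in the style of Spielman~\cite{Spielman}, with two lossless expanders at each of logarithmically many levels. We write the input four times and take partial sums twice, in random orders. One elementary estimate (Lemma~\ref{lem-one}), applied to each round, shows that this works. No expansion lemma or recursion is needed.

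\par\medskip\noindent\emph{Related work.}
Besides the plan, we take from~\cite{QL} the description of a face by zero-sum blocks and tail sums, the use of addition chains, the idea that overlapping supports prevent decomposition, and the device of adjoining sums of two code coordinates to force overlap. Section~\ref{sec-prelim} is a condensed form of arguments in \cite[Sections~2 and~3]{QL}, whose determinant bound goes back to \cite[Lemma~4.6]{Stair}. For lattice simplices as finite subgroups of a torus, see Batyrev and Hofscheier~\cite{BH}. Linear codes with pairwise intersecting supports were studied by Cohen and Lempel~\cite{CL}, and Alon, Bishnoi, Das and Neri~\cite{ABDN} obtain minimal codes by combining the coordinates of a good code along the edges of a graph.

The map in~(ii) is a repeat-accumulate-accumulate code, an iterate of the construction of Divsalar, Jin and McEliece~\cite{DJM}. Its linear distance over the binary field is due to Pfister~\cite{Pfister} and to Bazzi, Mahdian and Spielman~\cite{BMS}. Graell i Amat and Rosnes~\cite{GR} proved linear stopping distance by enumerating the same support patterns that occur in Lemma~\ref{lem-one}. Large fields are treated by Akhiani and Zhang~\cite{AZ} and, through a covering argument on gaps, by Khabbazian~\cite{Kh}. Thus Lemma~\ref{lem-two} is known in substance. What we add is its use for this problem and a short proof, with a crude constant, that holds over $\T$ at every length. No result of the papers above is assumed in what follows.

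\par\medskip\noindent\emph{Organization.}
Section~\ref{sec-prelim} computes residue groups from blocks and proves the lower bounds on $d$. Section~\ref{sec-facet} builds the facet. Section~\ref{sec-univ} builds the system of additions and proves the theorem.

\section{Preliminaries and basic bounds}\label{sec-prelim}
We recall the terminology of~\cite{QL}, describe the residue group of a face, and deduce the converse half of the theorem.

\subsection{Hulls, box points, and blocks}
Let $\mathcal P_0,\mathcal P_1,\mathcal P_2\subseteq\R^d$, $d\ge1$, be the staircase simplices with growth orders $\gamma_0,\gamma_1,\gamma_2$. The hull $\mathcal D$ is the convex hull of $\mathcal P_0\times\{(0,0)\}$, $\mathcal P_1\times\{(1,0)\}$ and $\mathcal P_2\times\{(0,1)\}$. We homogenize and make a unimodular change of the last three coordinates, after which the \emph{lifted vertices} of $\mathcal D$ are
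\[
 V:=\{(\mathbf 1_R,\eps_i):\ R\text{ a prefix of }\gamma_i,\ i=0,1,2\}\subseteq\Z^d\times\Z^3,
\]
with $\eps_0,\eps_1,\eps_2$ the unit vectors of $\Z^3$. A point $(x,\lambda)$ has \emph{multiplicities} $\lambda_0,\lambda_1,\lambda_2$ and \emph{degree} $\lambda_0+\lambda_1+\lambda_2$. Put $K:=\cone V$. The \emph{Hilbert basis} of a cone consists of its nonzero lattice points that are not sums of two such points. The \emph{clearing set} $\mathcal C_K(h)$ of a lattice point $h$ is the set of positive integers $k$ for which $kh$ is a sum of elements of $V$.

A face $F$ of $\mathcal D$ is cut out by an \emph{exposing form}, a linear form that is nonnegative on $V$. The lifted vertices on which it vanishes are the \emph{rays} of $F$, and they generate a cone $K_F$. The face is a simplex when its rays are linearly independent. In that case, $G_F$ is the group of lattice points in the span of the rays, modulo the integer combinations of the rays. Its order is the normalized volume $\Vol(F)$. The \emph{box point} $H_g$ is the representative of $g\in G_F$ whose ray coefficients lie in $[0,1)$.

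\begin{lemma}[Box points]\label{lem-box}
Let $F$ be a simplex face.
\begin{enumerate}
\item $\Hilb(K_F)=\Hilb(K)\cap K_F$. This set consists of the rays and of those nonzero box points that are not sums of two nonzero box points.
\item $\mathcal C_K(H_g)=\ord(g)\Z_{>0}$ for every $g\in G_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a sum of points of $K$ lies in $K_F$, then the exposing form vanishes on each summand, so each summand lies in $K_F$. This gives the equality in~(1). Rays have degree one and so do not decompose. Any other lattice point with a ray coefficient at least one decomposes by splitting off that ray. The summands of a box point have coefficients in $[0,1)$, so they are box points. Finally, a sum of lifted vertices equal to $kH_g$ can use only rays of $F$. By independence, it exists exactly when the coefficients of $kH_g$ are integers, that is, when $kg=0$.
\end{proof}

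The rays of a face $F$ that come from $\mathcal P_i$ are $r_{i,j}=(\mathbf 1_{R_{i,j}},\eps_i)$ for a chain of prefixes $R_{i,0}\subsetneq\cdots\subsetneq R_{i,b_i}$. We call the pairwise disjoint sets $R_{i,j}\setminus R_{i,j-1}$, $1\le j\le b_i$, the \emph{blocks of class $i$}. If $\mathcal P_i$ contributes no ray, we put $b_i:=0$ and omit $i$ from the sums below. The \emph{block matrix} $A$ of $F$ has the indicator vectors of all $b:=b_0+b_1+b_2$ blocks as its columns. Write $\ker_\T A:=\{f\in\T^b:Af=0\}$, and let $\{u\}\in[0,1)$ be the representative of $u\in\T$.

\begin{lemma}[Blocks]\label{lem-blocks}
The following are equivalent: $F$ is a simplex; $A$ has independent columns; $\ker_\T A$ is finite. When they hold, $G_F\cong\ker_\T A$, and the box point of $f=(f_{i,j})\in\ker_\T A$ has coefficient $\{f_{i,j}-f_{i,j+1}\}$ on $r_{i,j}$, where $f_{i,0}:=f_{i,b_i+1}:=0$.
\end{lemma}
\begin{proof}
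For real coefficients $c_{i,j}$, make the unimodular substitution $f_{i,j}=\sum_{k\ge j}c_{i,k}$ and put $f=(f_{i,j})_{j\ge1}$. Then
\[
 \sum_{i,j}c_{i,j}r_{i,j}=\sum_if_{i,0}r_{i,0}+(Af,0),
\]
and the multiplicities of this point are the $f_{i,0}$. So the point is zero exactly when $Af$ and all $f_{i,0}$ are zero, which gives the first equivalence. It is integral exactly when $Af$ and all $f_{i,0}$ are integral. For a simplex, reduction modulo one therefore identifies $G_F$ with $\ker_\T A$, which is then finite, and $c_{i,j}=f_{i,j}-f_{i,j+1}$ gives the coefficients. If instead the columns of $A$ are dependent, a line in its real kernel has infinite image in $\ker_\T A$.
\end{proof}

\subsection{Order and rank bounds}
We use two textbook facts. A nonsingular integer matrix $M$ has $|\ker_\T M|=|\det M|$. A $0/1$ matrix whose columns form two classes, with at most one nonzero entry per row in each class, is totally unimodular, and it stays so when unit columns are appended \cite[Chapter~19]{Schrijver}.

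\begin{proposition}[Lower bounds on the dimension]\label{prop-lower}
If a simplex face has nontrivial residue group $G$, then $d\ge3\mu(G)+1$ and $|G|\le3^{(d-1)/3}$.
\end{proposition}
\begin{proof}
Identify $G$ with $\ker_\T A$. Deleting class $i$ from $A$ leaves a totally unimodular matrix with independent columns, so some square selection of its rows has determinant $\pm1$. Hence an element of $G$ that vanishes on class $i$ is zero, and $G$ embeds in $\T^{b_i}$. A finite subgroup of $\T^{b_i}$ has a generating set of size at most $b_i$, so $b_i\ge\mu(G)\ge1$ for each $i$. The face therefore has $b+3$ rays. It is a proper face, because the $3(d+1)$ lifted vertices are dependent in $\R^{d+3}$, so it has at most $d+2$ rays. Thus $3\mu(G)\le b\le d-1$.

Now choose $b$ rows of $A$ that form a nonsingular matrix $M$. Then $G\subseteq\ker_\T M$. Let the class-$0$ columns of $M$ contain $a_1,\ldots,a_{b_0}$ ones; by disjointness, $\sum_ja_j\le b$. Writing these columns as sums of unit vectors expands $\det M$ into $\prod_ja_j$ determinants, each equal to $0$ or $\pm1$ by total unimodularity. Every positive integer $a$ satisfies $a\le3^{a/3}$, so $|G|\le|\det M|\le\prod_ja_j\le3^{b/3}\le3^{(d-1)/3}$.
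\end{proof}

\section{From additions to simplex facets}\label{sec-facet}
An \emph{addition system} of size $m\ge1$ consists of $m$ unknowns $\theta_1,\ldots,\theta_m$ and $m$ equations
\begin{equation}\label{eq-system}
 \theta_{u_k}+\theta_{v_k}=\theta_{w_k}\qquad(1\le k\le m),
\end{equation}
in which indices may repeat. Its \emph{solution group} is the group of solutions in $\T^m$. For a vector $\theta$, we write $\supp\theta$ for its set of nonzero positions and $\wt\theta:=|\supp\theta|$.

\begin{proposition}[Three explicit orders]\label{prop-facet}
Suppose that an addition system of size $m$ has finite solution group $\Gamma$. Then three staircase simplices in dimension $d=6m+1$ have a simplex facet $F$ with $G_F\cong\Gamma$, exposed by a primitive integral form with values in $\{0,1\}$ on $V$. For $\theta\in\Gamma$,
\begin{equation}\label{eq-weight}
 \lambda_0(H_\theta)=\wt\theta\qquad\text{and}\qquad\deg H_\theta<d.
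\end{equation}
\end{proposition}
\par\medskip\noindent\emph{Idea of the proof.} The blocks will be the edges of a path in which every second edge is doubled (Figure~\ref{fig-path}). Working inward from the two ends forces the single edges to have value zero. Each doubled edge then carries an unknown and its negative, and the remaining coordinates impose the equations.

\begin{proof}
\emph{The orders.} Use a coordinate $P_0=P'_0$ and coordinates $P_j,P'_j,Q_j,Q'_j,L_j,E_j$ for $1\le j\le m$. Let $X_j$, $Y_j$ and $Z_j$ be the lists, possibly empty, of the $E_k$ with $u_k=j$, $v_k=j$ and $w_k=j$, respectively. With $\prod$ denoting concatenation in increasing order of $j$, put
\begin{equation}\label{eq-orders}
\begin{aligned}
 \gamma_0&:=P_m\ \textstyle\prod_{j=1}^m\ (Q_j\,P_{j-1})\ (Q'_j\,L_j\,X_j\,P'_j),\\
 \gamma_1&:=P'_m\ \textstyle\prod_{j=1}^m\ (Q'_j\,L_j\,P'_{j-1})\ (Q_j\,Y_j\,P_j),\\
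 \gamma_2&:=P_0\ \textstyle\prod_{j=1}^m\ (Q_j\,L_j\,Z_j\,P_j)\ (Q'_j\,P'_j).
\end{aligned}
\end{equation}
Each word contains every coordinate once. Consider the primitive form
\[
 \ell:=\lambda_0+\lambda_1+\lambda_2-x_{P_0}+\sum_{j=1}^m\bigl(x_{Q_j}+x_{Q'_j}-x_{P_j}-x_{P'_j}\bigr).
\]
Along each word, $\ell$ is $1$ on the empty prefix and $0$ after the first letter. It returns to $1$ on entering a bracket and drops to $0$ at the last letter of that bracket. So $\ell$ has values in $\{0,1\}$ on $V$ and exposes a proper face $F$ with $3(2m+1)=d+2$ rays, whose blocks are the brackets.

\emph{The group.} Name the values on the two brackets with index $j$, from left to right, $\sigma_j,\theta_j$ in $\gamma_0$; $\sigma'_j,\eta_j$ in $\gamma_1$; and $\kappa_j,\kappa'_j$ in $\gamma_2$. With $\sigma_{m+1}:=\sigma'_{m+1}:=0$, the rows of $Af=0$ are, for $1\le j,k\le m$,
\begin{align*}
 Q_j:&\quad\sigma_j+\eta_j+\kappa_j=0, & Q'_j:&\quad\theta_j+\sigma'_j+\kappa'_j=0,\\
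 P_j:&\quad\sigma_{j+1}+\eta_j+\kappa_j=0, & P'_j:&\quad\theta_j+\sigma'_{j+1}+\kappa'_j=0,\\
 L_j:&\quad\theta_j+\sigma'_j+\kappa_j=0, & E_k:&\quad\theta_{u_k}+\eta_{v_k}+\kappa_{w_k}=0,\\
 P_0:&\quad\sigma_1+\sigma'_1=0.
\end{align*}
The first two lines give $\sigma_j=\sigma_{j+1}$ and $\sigma'_j=\sigma'_{j+1}$, so all $\sigma_j$ and $\sigma'_j$ vanish. Given this, the rows other than the $E_k$ say precisely that $\eta_j=\theta_j$ and $\kappa_j=\kappa'_j=-\theta_j$, and the rows $E_k$ become~\eqref{eq-system}. Hence $\ker_\T A\cong\Gamma$. By Lemma~\ref{lem-blocks}, $F$ is a simplex with $G_F\cong\Gamma$. Being a proper face with $d+2$ independent rays, it is a facet.

\emph{The multiplicities.} The block values along $\gamma_0$ are $0,\theta_1,0,\theta_2,\ldots,0,\theta_m$. By Lemma~\ref{lem-blocks}, the coefficients of $H_\theta$ on the rays from $\mathcal P_0$ are
\[
 0,\ \{-\theta_1\},\ \{\theta_1\},\ \ldots,\ \{-\theta_m\},\ \{\theta_m\},
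\]
and their sum is $\wt\theta$. Each multiplicity of $H_\theta$ is an integer and a sum of $2m+1$ numbers below one, so $\deg H_\theta\le6m<d$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.6cm,y=1cm,font=\small]
 \node (v0) at (0,0) {$P'_2$}; \node (v1) at (1,0) {$Q'_2$}; \node (v2) at (2,0) {$P'_1$};
 \node (v3) at (3,0) {$Q'_1$}; \node (v4) at (4,0) {$P_0$}; \node (v5) at (5,0) {$Q_1$};
 \node (v6) at (6,0) {$P_1$}; \node (v7) at (7,0) {$Q_2$}; \node (v8) at (8,0) {$P_2$};
 \draw[thick] (v0) to[bend left=35] node[above] {$\theta_2$} (v1);
 \draw[thick] (v2) to[bend left=35] node[above] {$\theta_1$} (v3);
 \draw[thick] (v4) -- node[above] {$0$} (v5);
 \draw[thick] (v6) -- node[above] {$0$} (v7);
 \draw[thick,dashed] (v1) -- node[above] {$0$} (v2);
 \draw[thick,dashed] (v3) -- node[above] {$0$} (v4);
 \draw[thick,dashed] (v5) to[bend left=35] node[above] {$\theta_1$} (v6);
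 \draw[thick,dashed] (v7) to[bend left=35] node[above] {$\theta_2$} (v8);
 \draw[thick,dotted] (v0) to[bend right=35] node[below] {$-\theta_2$} (v1);
 \draw[thick,dotted] (v2) to[bend right=35] node[below] {$-\theta_1$} (v3);
 \draw[thick,dotted] (v5) to[bend right=35] node[below] {$-\theta_1$} (v6);
 \draw[thick,dotted] (v7) to[bend right=35] node[below] {$-\theta_2$} (v8);
\end{tikzpicture}
\caption{The brackets of~\eqref{eq-orders} for $m=2$. Each is drawn as an edge between its first and last letters and labeled with its value. Classes $0,1,2$ are solid, dashed and dotted.}
\label{fig-path}
\end{figure}

\section{Arithmetic universality}\label{sec-univ}
In view of~\eqref{eq-weight}, it remains to present $G$ by $O(\log|G|)$ additions so that nonzero solutions have large, pairwise intersecting supports.

\subsection{Partial sums in random order}
For a permutation $\pi$ of $[N]:=\{1,\ldots,N\}$ and $y\in\T^N$, define $\Sigma_\pi y\in\T^N$ by
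\[
 (\Sigma_\pi y)_t:=y_{\pi(1)}+\cdots+y_{\pi(t)}.
\]
This map is an injective homomorphism. We count supports rather than vectors, which allows a union bound although $\T$ is infinite.

\begin{lemma}[One round]\label{lem-one}
Let $S\subseteq[N]$ have $s\ge1$ elements, let $0<w\le N$ be real, and let $\pi$ be uniformly random. The expected number of sets of size at most $w$ in the family $\{\supp\Sigma_\pi y:\ \supp y=S\}$ is at most $(16w/N)^{s/2}$.
\end{lemma}
\begin{proof}
Let $t_1<\cdots<t_s$ be the elements of $\pi^{-1}(S)$, and put $t_0:=0$ and $t_{s+1}:=N+1$. If $\supp y=S$, then $\Sigma_\pi y$ is zero before $t_1$, changes value at each of $t_1,\ldots,t_s$, and is constant on each interval $[t_i,t_{i+1})$. Its support is therefore $\bigcup_{i\in I}[t_i,t_{i+1})$ for some $I\subseteq[s]$. The values just before and at $t_i$ are not both zero, so $I$ contains $i-1$ or $i$ for every $i\in[s]$. Hence $|I|\ge s/2$.

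Fix $I\subseteq[s]$ with $k:=|I|\ge s/2$. The gaps $t_{i+1}-t_i$, $0\le i\le s$, form a uniformly random composition of $N+1$ into $s+1$ positive parts, so their joint distribution is symmetric. The size of the union over $I$ is a sum of $k$ gaps, and thus has the same distribution as the sum $t_k$ of the first $k$. If $t_k\le w$, then some $k$ elements of $S$ all receive positions at most $w$. This has probability at most
\[
 \binom sk(w/N)^k\le2^s(w/N)^{s/2}.
\]
Sum over the at most $2^s$ choices of $I$.
\end{proof}

The first round leaves only $e^{O(w)}$ supports of each small size $w$, on average. That is few enough for a union bound in the second round.

\begin{lemma}[Two rounds]\label{lem-two}
Let $n\ge1$ and $N:=4n$. There are permutations $\pi,\rho$ of $[N]$ such that
\[
 \wt\bigl(\Sigma_\rho\Sigma_\pi(\xi,\xi,\xi,\xi)\bigr)>N/256\qquad\text{for every nonzero }\xi\in\T^n.
\]
\end{lemma}
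\begin{proof}
Choose $\pi$ and $\rho$ independently and uniformly. For $\xi\ne0$, put $y:=\Sigma_\pi(\xi,\xi,\xi,\xi)$ and $z:=\Sigma_\rho y$. Then $y\ne0$. The entries of $y$ are the consecutive differences of $0,z_1,\ldots,z_N$, so $\wt y\le2\wt z$. A violation therefore has $1\le\wt y\le N/128$.

For an integer $w$ in this range, let $\mathcal Y_w$ be the family of $w$-element sets that occur as $\supp y$; it depends only on $\pi$. Each of the $\binom ns$ supports of size $s$ for $\xi$ gives one support of size $4s$ for $(\xi,\xi,\xi,\xi)$. By Lemma~\ref{lem-one},
\[
 \mathbb E\,|\mathcal Y_w|\le\sum_{s=1}^n\binom ns\Bigl(\frac{16w}N\Bigr)^{2s}\le\exp\Bigl(n\Bigl(\frac{16w}N\Bigr)^2\Bigr)=\exp\Bigl(\frac{64w^2}N\Bigr)\le e^{w/2}.
\]
Now fix $\pi$ and $S\in\mathcal Y_w$, and apply Lemma~\ref{lem-one} to $\rho$ with threshold $N/256$. The probability that some $y$ with support $S$ has $\wt\Sigma_\rho y\le N/256$ is at most $(16/256)^{w/2}=4^{-w}$. So a violation exists with probability at most $\sum_{w\ge1}(\sqrt e/4)^w$, which is less than one because $\sqrt e<2$.
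\end{proof}

\subsection{An addition system for a given group}
To \emph{adjoin a sum} to an addition system is to add one new unknown and one equation setting it equal to the sum of two old unknowns. Every solution extends uniquely, so the solution group stays the same.

\begin{proposition}[Large, intersecting supports]\label{prop-system}
Let $G$ be a nontrivial finite abelian group, and put $n:=\lceil\log_2|G|\rceil$. Some addition system of size at most $(2^{16}+12)n$ has solution group isomorphic to $G$ and the following properties: every nonzero solution has weight greater than $n/64$, and the supports of any two nonzero solutions intersect.
\end{proposition}
\begin{proof}
\emph{The group.} Write $G=\bigoplus_{i=1}^r\Z/q_i\Z$ with $q_i\ge2$, so $r\le n$. Start with an unknown $\zeta$ and the equation $\zeta+\zeta=\zeta$, which forces $\zeta=0$. For each $i$, take a new unknown $\xi_i$. By doubling and adding $\xi_i$, adjoin at most $2\log_2q_i$ sums to reach an unknown equal to $(q_i-1)\xi_i$, and impose $(q_i-1)\xi_i+\xi_i=\zeta$. The result is an addition system of size at most $1+r+2n\le4n$. Its solutions are parametrized by the $\xi_i\in\T$ with $q_i\xi_i=0$, so they form a copy of $G$.

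\emph{Large supports.} Let $\xi:=(\xi_1,\ldots,\xi_r,\zeta,\ldots,\zeta)$ have length $n$, and take $N=4n$, $\pi$ and $\rho$ from Lemma~\ref{lem-two}. Starting each round from $\zeta$, adjoin the $N$ entries of $y=\Sigma_\pi(\xi,\xi,\xi,\xi)$ and then the $N$ entries of $z=\Sigma_\rho y$. This takes $8n$ sums. In every nonzero solution, $\wt z>N/256=n/64$.

\emph{Intersecting supports.} Choose $2^{16}n$ pairs $(t,t')\in[N]^2$ independently and uniformly, and adjoin $z_t+z_{t'}$ for each. Consider two nonzero solutions whose vectors $z$ have disjoint supports $T$ and $T'$; for any other two there is nothing to prove. A random pair has one entry in $T$ and the other in $T'$ with probability $2|T||T'|/N^2>2^{-15}$. The corresponding sum is then nonzero in both solutions, because in each of them exactly one summand is nonzero. All the pairs fail to do this with probability at most $e^{-2n}$. Since $|G|^2e^{-2n}\le(4/e^2)^n<1$, some choice of pairs serves every two solutions at once.
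\end{proof}

\subsection{The universality theorem}
We now assemble the three propositions.

\begin{theorem}[Arithmetic universality; Qu and Lee {\cite[Theorem~5.7]{QL}}]\label{thm-main}
Let $G$ be a nontrivial finite abelian group. For some $d\le2^{20}\log_2|G|$, the disjunctive hull of three staircase simplices in $\R^d$ has a simplex facet $F$ with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The residue group $G_F$ is isomorphic to $G$, and $\Vol(F)=|G|$.
\item The elements of $\Hilb(K_F)$ are the rays of $F$ and the $|G|-1$ nonzero box points, and all of them belong to $\Hilb(K)$.
\item For $g\ne0$, we have $2^{-25}d\le\deg H_g\le d$ and $\mathcal C_K(H_g)=\ord(g)\Z_{>0}$.
\item Some primitive integral form with values in $\{0,1\}$ on $V$ exposes $F$.
\end{enumerate}
If any simplex face of a disjunctive hull of three staircase simplices in $\R^d$ has residue group $G$, then
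\[
 d\ge\max\bigl\{\lceil1+3\log_3|G|\rceil,\ 3\mu(G)+1\bigr\}.
\]
In particular, the smallest $d$ that admits \textup{(i)--(iv)} is $\Theta(\log|G|)$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop-facet} to the system of Proposition~\ref{prop-system}. This gives (i) and~(iv), with
\[
 d=6m+1<2^{19}n\le2^{20}\log_2|G|.
\]
For a nonzero solution $\theta$, \eqref{eq-weight} gives $d>\deg H_\theta\ge\wt\theta>n/64>2^{-25}d$. Together with Lemma~\ref{lem-box}(2), this is~(iii).

Suppose that $H_\theta=H_{\theta'}+H_{\theta''}$ with $\theta',\theta''\ne0$. Passing to residues gives $\theta=\theta'+\theta''$, and comparing $\lambda_0$ gives
\[
 \wt(\theta'+\theta'')=\wt\theta'+\wt\theta''.
\]
This is impossible, because the supports of $\theta'$ and $\theta''$ intersect. So (ii) follows from Lemma~\ref{lem-box}(1). The lower bound on $d$ is Proposition~\ref{prop-lower}.
\end{proof}

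\begin{remark}[Constants and explicitness]
The constants were chosen to keep the estimates short. As in~\cite{QL}, the proof is not fully explicit: the two permutations of Lemma~\ref{lem-two} and the pairs of Proposition~\ref{prop-system} are shown to exist by random choice. Once they are fixed, \eqref{eq-orders} gives the three simplices directly.
\end{remark}

\end{document}
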